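\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Ih}{\mathrm{Ih}}
\newcommand{\pIh}{{^\mathfrak{p}\mathrm{Ih}}}

\begin{document}
\title[On isotropic classes and Lagrangian fibrations]{On ranks of isotropic classes and Lagrangian fibrations of irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Felisetti, Shen, and Yin on the perverse numbers, the base, and the fibers of a Lagrangian fibration of an irreducible symplectic variety. It rests on the fact that the powers of a nonzero isotropic class act on intersection cohomology with ranks independent of the class. We deduce this from the local Torelli theorem by looking at the leading term of the class in a nearby Hodge decomposition. No monodromy group, Lie algebra action, or hyper-K\"ahler metric is used, and the hypothesis $b_2 \geq 5$ becomes unnecessary. The identity of perverse and Hodge numbers in the presence of a symplectic resolution follows as well.
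\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

All varieties are complex, and cohomology has coefficients in $\BC$.

\subsection{Irreducible symplectic varieties}
Let $M$ be a normal projective variety with canonical singularities and trivial canonical divisor, and let $\sigma$ be a reflexive $2$-form which is symplectic on $M_{\mathrm{reg}}$. One calls $M$ \emph{irreducible symplectic} \cite[Definition 8.16]{GKP} if the pullback of $\sigma$ generates the algebra of reflexive forms on each finite quasi-\'etale cover of $M$. These varieties are the singular counterparts of projective hyper-K\"ahler manifolds. As in their moduli theory \cite{BL}, on which \cite{FSY} is based, deformations are understood to be locally trivial.

\subsection{Perverse numbers and Lagrangian fibrations}
A \emph{Lagrangian fibration} $\pi: M \to B$ is a surjective morphism with connected fibers onto a normal projective variety, whose general fiber is Lagrangian. It endows the intersection cohomology $\IH^*(M)$ with the perverse filtration $P_\bullet$, recalled in Section \ref{sec:perv}. The \emph{perverse numbers} are
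\[
\pIh^{i,j}(\pi) = \dim \mathrm{Gr}^P_i \IH^{i+j}(M).
\]
Put $e_d = \dim H^d(\BP^n)$, so that $e_d = 1$ for $d = 0, 2, \dots, 2n$ and $e_d = 0$ otherwise.

Our aim is a simpler proof of the following theorem. Felisetti, Shen, and Yin \cite[Theorem 0.1]{FSY} proved it for varieties with $b_2 \geq 5$, extending the nonsingular case \cite{SY, HLSY}.

\begin{thm}\label{thm1}
Let $\pi: M \to B$ and $\pi': M' \to B'$ be Lagrangian fibrations of irreducible symplectic varieties of dimension $2n$.
\begin{enumerate}
\item[(a)] If $M$ and $M'$ are deformation equivalent, or merely homeomorphic, then $\pIh^{i,j}(\pi) = \pIh^{i,j}(\pi')$ for all $i,j$.
\item[(b)] For all $d$, we have $\pIh^{0,d}(\pi) = \pIh^{d,0}(\pi) = e_d$.
\item[(c)] If $\beta$ is an ample class on $B$, then $1, \beta, \dots, \beta^n$ is a basis of $\IH^*(B)$. Thus $\IH^*(B) \simeq H^*(\BP^n)$.
\item[(d)] If $M_b$ is a nonsingular fiber and $\eta$ is a $\pi$-ample class, then the classes $\eta^k|_{M_b}$, $0 \leq k \leq n$, form a basis of the image of $\IH^*(M) \to H^*(M_b)$.
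\end{enumerate}
\end{thm}

\subsection{Perverse = Hodge}
Write $\Ih^{i,j}(M) = \dim \IH^{i,j}(M)$ for the Hodge numbers of intersection cohomology. The same argument recovers \cite[Theorem 0.4]{FSY}.

\begin{thm}\label{thm2}
Let $\pi: M \to B$ be a Lagrangian fibration of an irreducible symplectic variety. If $M$ has a symplectic resolution, then $\pIh^{i,j}(\pi) = \Ih^{i,j}(M)$ for all $i,j$.
\end{thm}

\subsection{Connection to earlier work}
Both theorems come from Proposition \ref{key}: the rank of $\gamma^k$ on $\IH^d(M)$ is the same for all nonzero isotropic classes $\gamma \in H^2(M)$. The reason is as follows. The symplectic form $\sigma_t$ of a general small deformation of $M$ has the largest possible rank. In the Hodge decomposition of that deformation, the leading term of $\gamma$ is a nonzero multiple of $\sigma_t$. So the rank for $\gamma$ cannot be smaller.

For nonsingular $M$, the proposition is contained in a result of Huybrechts and Mauri \cite[Proposition 2.2]{HM}. Their proof, like that of Shen and Yin \cite{SY}, depends on the Looijenga--Lunts--Verbitsky (LLV) algebra. For singular $M$, the closest statement is \cite[Proposition 1.2]{FSY}. It is derived from the Borel density theorem and from the finite index of the monodromy group, which is part of the global Torelli theorem of Bakker and Lehn \cite[Theorem 1.1]{BL} and assumes $b_2 \geq 5$. A second monodromy argument, for ``Lefschetz pairs'', is then used in \cite{FSY} to obtain (b). Here only the local deformation theory is needed, and Lefschetz pairs do not appear. The computation of the LLV algebra \cite[Theorem 0.5]{FSY}, which serves there to prove Theorem \ref{thm2}, is neither used nor reproved.

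Apart from the leading term argument, the ingredients are familiar. Passing from periods to all isotropic classes by Zariski density is a classical device; see \cite{Bo}. Voisin \cite[Appendix B]{SY} proved (d) for nonsingular $M$ by way of the $n$-th power of the class pulled back from the base, and Section \ref{sec2} builds on her idea. Lemma \ref{strings} is a numerical form of \cite[Proposition 5.2.4]{dCM}. The isotropic relatively ample class, the bound on $\Ih^{0,d}(M)$, and the comparison of (b) with (c,d) are taken from \cite{SY, FSY}. We include their proofs.

\section{Isotropic classes and Proof of Theorem \ref{thm1} (a)}

Fix $\pi: M \to B$, $\beta$, and $\eta$ as in Theorem \ref{thm1}, and set $L = \pi^*\beta$. Adding a multiple of $L$ to $\eta$ does not change its restriction to the fibers, so we assume that $\eta$ is ample on $M$. By \cite[Theorem 3]{Sch}, the base and all fibers have dimension $n$, no fiber lies in the singular locus of $M$, and the general fiber is nonsingular and contained in $M_{\mathrm{reg}}$.

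\subsection{Perverse filtrations}\label{sec:perv}
Since the fibers have dimension $n$, the decomposition theorem \cite[4.2.4, 6.2.5]{BBD} reads
\[
R\pi_*\IC_M[-n] \simeq \bigoplus_{i=0}^{2n} \CP_i[-i],
\]
with $\CP_i$ semisimple perverse sheaves on $B$. Setting $V^{i,j} = H^{j-n}(B, \CP_i)$, we have
\[
\IH^d(M) = \bigoplus_{i+j=d} V^{i,j}, \quad P_k\IH^*(M) = \bigoplus_{i \leq k}\bigoplus_j V^{i,j}, \quad \pIh^{i,j}(\pi) = \dim V^{i,j}.
\]
The class $L$ maps $V^{i,j}$ to $V^{i,j+2}$, and $\eta$ maps $P_k$ to $P_{k+2}$. The relative hard Lefschetz theorem \cite[6.2.10]{BBD}, applied to $B \to \mathrm{pt}$ and to $\pi$, gives for all $k \geq 0$
\begin{align}
L^k &: V^{i,n-k} \xrightarrow{\simeq} V^{i,n+k}, \label{HL}\\
\eta^k &: \mathrm{Gr}^P_{n-k}\IH^d(M) \xrightarrow{\simeq} \mathrm{Gr}^P_{n+k}\IH^{d+2k}(M). \label{RHL}
\end{align}
By \eqref{HL} and the next lemma, the perverse numbers can be read off from the ranks of the powers of $L$.

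\begin{lem}\label{strings}
Let $E = \bigoplus E^{i,j}$ be a finite dimensional bigraded vector space, with total grading $E^d = \bigoplus_{i+j=d}E^{i,j}$. Let $N$ be an endomorphism of bidegree $(0,2)$ such that $N^k: E^{i,n-k} \to E^{i,n+k}$ is bijective for all $i$ and all $k \geq 0$. Then the numbers $\dim E^{i,j}$ are determined by $n$ and the ranks $r(d,k)$ of $N^k: E^d \to E^{d+2k}$.
\end{lem}

\begin{proof}
By the Lefschetz decomposition, $E$ has a basis made of strings $v, Nv, \dots, N^kv$ with $v \in E^{i,n-k}$ and $N^{k+1}v = 0$. The rank $r(d,k)$ counts the strings that meet both $E^d$ and $E^{d+2k}$. Hence exactly
\[
r(d,k) - r(d-2,k+1) - r(d,k+1) + r(d-2,k+2)
\]
strings start in $E^d$ and end in $E^{d+2k}$. Such a string starts in bidegree $(d+k-n, n-k)$, which fixes the bidegrees of all its members.
\end{proof}

\subsection{Hodge structures and periods}
We use three more standard facts.

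\begin{enumerate}
\item[(i)] \emph{Hodge theory} \cite[Section 4.5]{Sa}. If $\widetilde{X} \to X$ is a resolution of a projective variety, then $\IH^*(X)$ is a direct summand of $H^*(\widetilde{X})$, simultaneously as a Hodge structure and as a graded $H^*(X)$-module. In particular, $\IH^{p,q}(X) = 0$ unless $0 \leq p,q \leq \dim X$. If $H^2(X)$ is pure, then a class of type $(a,b)$ in it maps $\IH^{p,q}(X)$ to $\IH^{p+a,q+b}(X)$.

\item[(ii)] \emph{The Fujiki relation} \cite[Theorem 2]{Sch}. The Beauville--Bogomolov--Fujiki form $(-,-)$ on $H^2(M)$ is symmetric, non-degenerate, and defined over $\mathbb{R}$. There is a constant $c_M > 0$ with $\int_M \gamma^{2n} = c_M(\gamma,\gamma)^n$ for all $\gamma \in H^2(M)$. We call $\gamma$ \emph{isotropic} if $(\gamma,\gamma) = 0$, or equivalently $\gamma^{2n} = 0$. Let $Q \subset \BP(H^2(M))$ be the quadric of isotropic lines.

\item[(iii)] \emph{The local Torelli theorem} \cite[Section 4 and Proposition 5.5]{BL}. Let $\{M_t\}_{t \in S}$ be the locally trivial Kuranishi family of $M$. Each $H^2(M_t) = H^2(M)$ is a pure Hodge structure with
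\[
H^{2,0}(M_t) = \BC\sigma_t, \quad H^{1,1}(M_t) = \langle \sigma_t, \overline{\sigma}_t \rangle^\perp, \quad H^{0,2}(M_t) = \BC\overline{\sigma}_t,
\]
and $t \mapsto [\sigma_t]$ identifies $S$ with an open neighborhood of $[\sigma]$ in $Q$. A line bundle on $M$ with class $h \neq 0$ extends to the family over the germ of hypersurface $(\sigma_t, h) = 0$.
\end{enumerate}

A locally trivial family is topologically trivial over small open subsets of its base \cite[Proposition 5.1]{AV}, and the intersection complex is a topological invariant \cite{GM}. We may therefore identify $\IH^*(M_t)$ with $\IH^*(M)$, compatibly with the action of $H^2(M_t) = H^2(M)$.

The fibration provides two nonzero isotropic classes. The first is $L$, since $\beta^{2n} = 0$. Next, the coefficient of $s^n$ in
\[
\int_M (\eta + sL)^{2n} = c_M\big((\eta,\eta) + 2s(\eta,L)\big)^n
\]
is positive, because $\int_M \eta^nL^n > 0$. So $(\eta, L) \neq 0$, and the second class is
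\[
\eta_0 = \eta - \frac{(\eta,\eta)}{2(\eta,L)}\,L.
\]

The periods $[\sigma_t]$ fill an open subset of $Q$. The only role of the next lemma is to let us work with projective deformations, where (i) applies.

\begin{lem}\label{dense}
The quadric $Q$ is irreducible, and the points $[\sigma_t]$ with $M_t$ projective are Zariski dense in it.
\end{lem}

\begin{proof}
The classes $\sigma, \overline{\sigma}, L, \eta$ are linearly independent, so $Q$ is a nonsingular quadric of dimension at least $2$. The ample classes $h_m = \eta + mL$, $m = 0, 1, 2, \dots$, are non-isotropic and pairwise non-proportional. Hence the sections $Q_m = Q \cap h_m^\perp$ are distinct irreducible hypersurfaces of $Q$ through $[\sigma]$. By (iii) and the openness of ampleness, $M_t$ is projective whenever $[\sigma_t] \in Q_m$ is close enough to $[\sigma]$. The Zariski closure in question thus contains every $Q_m$, and so equals $Q$.
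\end{proof}

\subsection{Ranks of isotropic classes}
For $\gamma \in H^2(M)$ and $k \geq 0$, put
\[
r_\gamma(d,k) = \mathrm{rank}\left(\gamma^k: \IH^d(M) \to \IH^{d+2k}(M)\right).
\]

\begin{prop}\label{key}
The number $r_\gamma(d,k)$ is the same for all nonzero isotropic classes $\gamma$.
\end{prop}

\begin{proof}
Fix $d$ and $k$, and let $r$ be the maximum of this rank on $Q$. It is attained on a nonempty Zariski open subset. Given $[\gamma] \in Q$, the condition $(\overline{\gamma}, -) \neq 0$ defines another nonempty Zariski open subset. By Lemma \ref{dense}, there is a projective $M_t$ with
\[
r_{\sigma_t}(d,k) = r, \quad (\gamma, \overline{\sigma}_t) \neq 0.
\]
The second condition says that the Hodge decomposition of $\gamma$ on $M_t$ has the form
\[
\gamma = c\,\sigma_t + \gamma^{1,1} + \gamma^{0,2}, \quad c \neq 0.
\]
Hence for $v \in \IH^{p,d-p}(M_t)$ we have
\[
\gamma^k v = c^k\sigma_t^k v + \big(\text{terms of type } (p',q') \text{ with } p' < p+2k\big).
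\]
In other words, the matrix of $\gamma^k$ with respect to the Hodge decompositions of $M_t$ is block triangular, and its block diagonal part is $c^k\sigma_t^k$. The rank of a block triangular matrix is at least that of its block diagonal part. So $r_\gamma(d,k) \geq r$, and equality holds since $r$ is the maximum.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} (a)}
As recalled above, deformation equivalent varieties are homeomorphic. A homeomorphism identifies $\IH^*(M')$ with $\IH^*(M)$, compatibly with the action of $H^2(M') = H^2(M)$. The pullback $L'$ of an ample class on $B'$ satisfies $L' \neq 0$ and $(L')^{2n} = 0$, so it becomes a nonzero isotropic class on $M$. Proposition \ref{key} gives $r_L(d,k) = r_{L'}(d,k)$ for all $d$ and $k$. By \eqref{HL} and Lemma \ref{strings}, the perverse numbers of $\pi$ and $\pi'$ agree. \qed

\section{Top powers and Proof of Theorem \ref{thm1} (b,c,d)}\label{sec2}

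We prove the two chains of inequalities
\begin{gather}
e_d \leq \dim \IH^d(B) \leq \dim V^{0,d} \leq e_d, \label{base}\\
e_d \leq \dim \mathrm{Im}\left\{\IH^d(M) \to H^d(M_b)\right\} \leq \dim V^{d,0} \leq e_d. \label{fiber}
\end{gather}
The first inequality of each chain holds because $\beta^k \in \IH^{2k}(B)$ and $\eta^k|_{M_b}$ are nonzero for $0 \leq k \leq n$. Parts (b,c,d) all follow once the other inequalities are known.

\subsection{The border of the perverse diamond}
By (i), the class $\sigma^n$ kills $\IH^{p,q}(M)$ for $p > 0$. If $\widetilde{M}$ is a resolution of $M$, we get
\[
r_\sigma(d,n) \leq \Ih^{0,d}(M) \leq h^{0,d}(\widetilde{M}) = h^0(\widetilde{M}, \Omega^d_{\widetilde{M}}) \leq e_d.
\]
The last step holds because holomorphic forms on $\widetilde{M}$ inject into reflexive forms on $M$, which are polynomials in $\sigma$. By Proposition \ref{key}, both $L^n$ and $\eta_0^n$ then have rank at most $e_d$ on $\IH^d(M)$.

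Now $L^n$ is injective on $V^{d,0}$ by \eqref{HL}, so $\dim V^{d,0} \leq e_d$. The difference $\eta_0^n - \eta^n$ is a combination of the classes $\eta^aL^{n-a}$ with $a < n$, so it maps $P_0$ into $P_{2n-2}$. By \eqref{RHL} with $k = n$, the class $\eta_0^n$ is therefore injective on $P_0\IH^d(M) = V^{0,d}$, and $\dim V^{0,d} \leq e_d$.

\subsection{The base and the fibers}
It remains to check the middle inequalities. Let $M_b$ be a nonsingular fiber. Over a Zariski open neighborhood $U$ of $b$, the map $\pi$ is a smooth morphism of nonsingular varieties.\footnote{This is clear for general $b$. For any nonsingular scheme-theoretic fiber, lift local coordinates of $M_b$ at a point $x$ to functions $z = (z_1, \dots, z_n)$ on $M$. Then $(\pi, z)$ embeds the analytic germ $(M,x)$ in a germ of $B \times \BC^n$. The latter is normal of dimension $2n$, so the embedding is an isomorphism. Taking $x \in M_{\mathrm{reg}}$ shows that $B$ is nonsingular at $b$, and the assertion follows by properness.} Consequently
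\[
\CP_i|_U \simeq (R^i\pi_*\BC)|_U[n]
\]
is a local system placed in degree $-n$.

The fibers being connected, we have $\CP_0|_U \simeq \BC_U[n]$. As $\CP_0$ is semisimple, it has $\IC_B$ as a direct summand. Thus $\IH^d(B)$ embeds in $V^{0,d}$, which completes \eqref{base}.

Restriction to $M_b$ sends $V^{i,j} = H^{j-n}(B, \CP_i)$ to the stalk $\CH^{j-n}(\CP_i)_b$, which is zero for $j \neq 0$. The image of $\IH^d(M)$ is therefore the image of $V^{d,0}$. This completes \eqref{fiber} and the proof of Theorem \ref{thm1}. \qed

\section{Symplectic resolutions}

\subsection{Proof of Theorem \ref{thm2}}
Let $f: \widetilde{M} \to M$ be a symplectic resolution, so that $f^*\sigma$ is everywhere non-degenerate. Wedging with $(f^*\sigma)^k$ is an isomorphism of vector bundles $\Omega^{n-k}_{\widetilde{M}} \to \Omega^{n+k}_{\widetilde{M}}$, and so it induces isomorphisms $H^{n-k,i}(\widetilde{M}) \to H^{n+k,i}(\widetilde{M})$. Passing to the direct summand given by (i), we obtain
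\begin{equation}\label{SHL}
\sigma^k: \IH^{n-k,i}(M) \xrightarrow{\simeq} \IH^{n+k,i}(M).
\end{equation}
Lemma \ref{strings} now applies to $\IH^*(M)$ in two ways: with $N = L$ and $E^{i,j} = V^{i,j}$, and with $N = \sigma$ and $E^{i,j} = \IH^{j,i}(M)$. The ranks are the same by Proposition \ref{key}. Hence
\[
\pIh^{i,j}(\pi) = \Ih^{j,i}(M) = \Ih^{i,j}(M),
\]
as desired. \qed

\begin{rmk}
The resolution was used only to obtain \eqref{SHL}. Tighe \cite[Theorem 1.2]{Ti} proved \eqref{SHL} when $M$ has isolated singularities. So the conclusion of Theorem \ref{thm2} holds in that case too, with no condition on $b_2(M)$.
\end{rmk}

\end{document}
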